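\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{xpl}{\par\medskip\noindent{\bf Example.} }{\hfill$\Box$\par\medskip}
\newcommand{\CH}{{\mathbb C}{\mathcal H}_2}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{Einstein Metrics and Witten's Energy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of LeBrun's theorem that a compact
complex-hyperbolic 4-manifold carries only one Einstein metric, up to
diffeomorphism and scale. The required solution of the Seiberg-Witten
equations is constructed directly in $L^2_1$, with one integral identity
supplying all the non-linear estimates.
\end{abstract}

\bigskip

An {\em Einstein metric} is a Riemannian metric of constant Ricci
curvature \cite{bes}. The classical compact examples with negative constant
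are quotients of irreducible symmetric spaces of non-compact type. In
dimension 4 there are two such spaces, the real-hyperbolic space
${\mathcal H}^4$ and the complex-hyperbolic plane $\CH$, and in both cases
Mostow rigidity \cite{mos} extends to a uniqueness theorem for Einstein
metrics. The real case was settled by Besson, Courtois and Gallot
\cite{bcg}, using volume entropy. The complex case, due to LeBrun
\cite{leb}, is the subject of this note:

\begin{thm}[LeBrun]\label{main}
Suppose that $(M,g_0)$ is a compact Riemannian manifold with universal
cover $\CH$, and that $g$ is any Einstein metric on $M$. Then there are a
constant $\lambda>0$ and a diffeomorphism $\varphi$ of $M$ such that
$g=\lambda\varphi^*g_0$.
\end{thm}

LeBrun's strategy, which we keep, is to carry a solution of the
Seiberg-Witten equations from $g_0$ to $g$ by a count modulo 2; see
\cite{leb2,leb3} for later accounts. The usual foundations of this count
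\cite{KM,wit} are a maximum principle and an elliptic bootstrap for
compactness, the Sard-Smale theorem and unique continuation for
transversality, and the index theorem for the dimension. A separate
calculation with the Dolbeault complex then shows that the solution for
$g_0$ is non-degenerate.

None of these tools is used below, and no result about Seiberg-Witten
moduli spaces or invariants is assumed. Instead, we work with weak solutions
and apply Witten's energy identity four times. It shows that the solution
for $g_0$ is unique, that this solution is non-degenerate, that the
solutions along a path of metrics form a compact set, and that an Einstein
metric admitting a solution is complex-hyperbolic. The analysis which remains
consists of linear elliptic theory in $L^2$, the Sobolev and Rellich
theorems, the implicit function theorem, and Sard's theorem in finite
dimensions. As in \cite{leb}, the last step is Mostow rigidity.

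\section{The Seiberg-Witten Equations}

The equations and the energy identity in this section are Witten's
\cite{wit}, and the model solution is the one used in \cite{leb}. The energy
was studied on $L^2_1$ by Jost, Peng and Wang \cite{jpw}, and the idea of
deducing strong convergence from convergence of energies is borrowed from
Kronheimer and Mrowka \cite[\S 5]{KMb}. Lemma~\ref{par} is a form of Smale's
mod 2 degree \cite{sma}, proved by the familiar reduction to finite
dimensions.

Let $(M,g_0)$ be a compact connected K\"ahler-Einstein surface of scalar
curvature $s_0<0$. Its Ricci form $\rho$ is $s_0/4$ times the K\"ahler form,
so $\rho$ is self-dual and $|\rho|^2=s_0^2/8$. The Hermitian bundles
$$V_+=\Lambda^{0,0}\oplus\Lambda^{0,2},\qquad V_-=\Lambda^{0,1}$$
are the spinor bundles of a spin$^c$ structure \cite[Appendix D]{LM}, and
the Levi-Civita connection induces a connection $A_0$ on $L=\det V_+$ with
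curvature $-i\rho$.

The same bundles serve for any other metric $g$, if we compose Clifford
multiplication with the positive self-adjoint isometry
$(T^*M,g)\to(T^*M,g_0)$; cf.\ \cite{BG}. There is then a unique unitary
connection $\nabla$ on $V_\pm$ which induces $A_0$ on $L$ and, together with
the Levi-Civita connection of $g$, makes Clifford multiplication parallel.
It depends smoothly on $g$. For a real 1-form $a$, put
$$\nabla_a=\nabla-ia,\qquad F_a=\rho+2\,da,$$
so that the connection induced by $\nabla_a$ on $L$ has curvature $-iF_a$.
Let $D$ and $D_a$ be the Dirac operators from $V_+$ to $V_-$ defined by
$\nabla$ and $\nabla_a$. The Lichnerowicz formula \cite[Appendix D]{LM} reads
$$D_a^*D_a\Phi=\nabla_a^*\nabla_a\Phi+\frac s4\Phi-\frac i2F_a^+\cdot\Phi,$$
where $s$ is the scalar curvature of $g$.

The map $\eta\mapsto i\eta\,\cdot$ identifies the real self-dual 2-forms
with the trace-free Hermitian endomorphisms of $V_+$, the eigenvalues being
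$\pm\sqrt2|\eta|$. Define $\sigma:V_+\to\Lambda^+$ by
$$\langle\sigma(\Phi),\eta\rangle=-\tfrac14\langle i\eta\cdot\Phi,\Phi\rangle .$$
Then $|\sigma(\Phi)|^2=|\Phi|^4/8$, and $\sigma(\Phi)$ corresponds to a fixed
multiple of the trace-free part of $\Phi\otimes\Phi^*$. In particular,
$\sigma(\Phi)$ determines $\Phi$ up to phase, and the derivative of $\sigma$
at $\Phi\neq0$ has kernel $i\R\Phi$.

The {\em Seiberg-Witten equations} of $g$ ask for the vanishing of
$$S_g(a,\Phi)=\big(D_a\Phi,\ F_a^+-\sigma(\Phi)\big).$$
When we expand the squared $L^2$ norm of this expression by the Lichnerowicz
formula, the terms $\pm2\langle F_a^+,\sigma(\Phi)\rangle$ cancel. What is
left is the {\em energy identity}
\begin{equation}\label{en}
\|S_g(a,\Phi)\|^2=\int_M\Big(|\nabla_a\Phi|^2+\frac{(|\Phi|^2+s)^2}{8}
+|F_a^+|^2-\frac{s^2}{8}\Big)d\mu .
\end{equation}
Stokes' theorem also gives, for every $g$,
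\begin{gather}
\|F_a^+\|^2-\|F_a^-\|^2=\int_M\rho\wedge\rho
=\int_M\frac{s_0^2}{8}\,d\mu_0>0,\label{top}\\
\|d^+a\|^2=\|d^-a\|^2=\tfrac12\|da\|^2.\label{half}
\end{gather}
Since $L^2_1\subset L^4$ in dimension 4, $S_g$ is a continuous quadratic
polynomial map from $L^2_1$ to $L^2$, and (\ref{en})--(\ref{half}) hold on
$L^2_1$ by continuity. By a {\em solution} we will mean a zero of $S_g$ in
the Hilbert space
$$X=\{(a,\Phi)\in L^2_1(\Lambda^1\oplus V_+)\ :\ d^*a=0\}.$$
Here $d^*$, and the notion of a harmonic 1-form, always refer to $g_0$.
By (\ref{top}), no solution has $\Phi\equiv0$.

Let $G$ be the group of smooth maps $u:M\to S^1$ for which $-iu^{-1}du$ is
harmonic. It acts on $X$ by
$$u\cdot(a,\Phi)=(a-iu^{-1}du,\ u\Phi),$$
and $S_g$ is equivariant if $u$ acts by multiplication on $V_-$ and trivially
on $\Lambda^+$. The forms $-iu^{-1}du$ are exactly the harmonic 1-forms with
periods in $2\pi{\mathbb Z}$, and so make up a lattice of full rank in the
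space of harmonic 1-forms.

Multiplication by a fixed element of $L^4$ is a compact operator
$L^2_1\to L^2$. Indeed, this is Rellich's theorem for a smooth multiplier,
and the general case follows by approximation in operator norm. The
derivative of $S_g$ at any point of $X$ is therefore a compact perturbation
of $(\beta,\Psi)\mapsto(D\Psi,2d^+\beta)$. By Hodge theory and (\ref{half}),
the range of $d^+$ is closed and of codimension $b_+$, and its kernel consists
of the closed forms. Restricting to $\ker d^*$ leaves the range unchanged
and cuts the kernel down to dimension $b_1$. Thus the derivative of $S_g$ is
Fredholm, with real index
\begin{equation}\label{ind}
\operatorname{ind}_{\R}D+b_1-b_+ .
\end{equation}

\begin{xpl}
Take $g=g_0$. By (\ref{top}), the energy identity becomes a sum of squares:
\begin{equation}\label{sq}
\|S_{g_0}(a,\Phi)\|^2=\|\nabla_a\Phi\|^2
+\tfrac18\big\||\Phi|^2+s_0\big\|^2+4\|d^-a\|^2 .
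\end{equation}
The parallel section $\Phi_0=(\sqrt{-s_0},0)$ of $V_+$ therefore gives a
solution $(0,\Phi_0)$.

{\em This solution is unique modulo $G$.} If $(a,\Phi)$ is any solution, then
$d^-a=0$ by (\ref{sq}), so $a$ is harmonic and $F_a=\rho$. Hence
$\sigma(\Phi)=\sigma(\Phi_0)$, and $\Phi=u\Phi_0$ for some $u\in L^2_1$ with
$|u|=1$. Now $\nabla_a\Phi=0$ says that $du=iau$. Thus $u$ is smooth,
$u\in G$, and $(a,\Phi)=u\cdot(0,\Phi_0)$.

{\em The derivative of $S_{g_0}$ at $(0,\Phi_0)$ has kernel $\R(0,i\Phi_0)$.}
Given $(\beta,\Psi)$ in the kernel, insert
$(\varepsilon\beta,\Phi_0+\varepsilon\Psi)$ into (\ref{sq}). The left side is
$O(\varepsilon^4)$, and hence so is the first term on the right. This means
that
$$\nabla\Psi=i\beta\otimes\Phi_0 .$$
Pairing with the parallel section $\Phi_0$ shows that $\beta$ is exact, and
since $d^*\beta=0$ we get $\beta=0$. So $\Psi$ is parallel and is killed by
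the derivative of $\sigma$, which makes it a constant real multiple of
$i\Phi_0$. Conversely, $(0,i\Phi_0)$ is tangent to the $G$-orbit.

{\em This derivative is surjective.} Clifford multiplication on $\Phi_0$ gives
real isomorphisms $\Lambda^1\cong V_-$ and $\R\oplus\Lambda^+\cong V_+$.
Because $\Phi_0$ is parallel,
$$D^*(\beta\cdot\Phi_0)=(d^*\beta+d^+\beta)\cdot\Phi_0$$
for every real 1-form $\beta$. Thus $D^*$ is identified with $d^*\oplus d^+$,
which has index $b_1-1-b_+$. The index (\ref{ind}) is therefore 1, and as the
kernel has dimension 1, the cokernel vanishes.
\end{xpl}

Now fix any metric $g$ on $M$, and let $g_t=(1-t)g_0+tg$ for $t\in[0,1]$.

\begin{lem}\label{cpt}
Let $(a_n,\Phi_n)$ be a solution for $g_{t_n}$, where $t_n\to t$. After we
apply suitable elements of $G$, a subsequence converges in $X$ to a solution
for $g_t$.
\end{lem}

\begin{proof}
Use $G$ to make the harmonic parts of the $a_n$ bounded. By (\ref{en}),
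\begin{equation}\label{T}
T_n:=\Big(\nabla_{a_n}\Phi_n,\ \frac{|\Phi_n|^2+s}{\sqrt8},\ F^+_{a_n}\Big)
\quad\mbox{satisfies}\quad \|T_n\|^2=\int_M\frac{s^2}{8}\,d\mu ,
\end{equation}
where everything is computed with $g_{t_n}$. These metrics converge smoothly,
so $T_n$ is bounded in $L^2$. Its second component bounds $\Phi_n$ in $L^4$.
Its third, by (\ref{half}) and Hodge theory, bounds $a_n$ in $L^2_1$. Hence
$a_n\otimes\Phi_n$ is bounded in $L^2$, and the first component bounds
$\Phi_n$ in $L^2_1$.

Pass to a subsequence converging to some $(a,\Phi)$, weakly in $X$ and
strongly in $L^2$. The products $a_n\otimes\Phi_n$ and
$\Phi_n\otimes\Phi_n^*$ converge in $L^1$ and are bounded in $L^2$, so they
converge weakly in $L^2$. It follows that $(a,\Phi)$ is a solution for $g_t$,
and that $T_n$ converges weakly to the corresponding triple $T$. But
(\ref{T}) holds for this solution too. Thus $\|T_n\|\to\|T\|$, and
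$T_n\to T$ {\em strongly} in $L^2$.

The third component and (\ref{half}) now give $a_n\to a$ in $L^2_1$. Since
multiplication by $a$ is compact,
$$a_n\otimes\Phi_n-a\otimes\Phi=(a_n-a)\otimes\Phi_n+a\otimes(\Phi_n-\Phi)$$
tends to zero in $L^2$. The first component then gives $\Phi_n\to\Phi$ in
$L^2_1$.
\end{proof}

To get from $t=0$ to $t=1$, we only need the fact that a compact 1-manifold
cannot have exactly one boundary point.

\begin{lem}\label{par}
Let $S_t$, $t\in[0,1]$, be a smooth family of sections of a Hilbert bundle
$E$ over a metrizable Hilbert manifold $B$. Assume that
$Z=\{(t,x):S_t(x)=0\}$ is compact, and that the derivative of $S_t$ at each of
its zeros is Fredholm. If $S_0$ has exactly one zero $x_0$, and its derivative
there is invertible, then $S_1$ has a zero.
\end{lem}

\begin{proof}
Suppose not. Since $Z$ is compact and surjectivity is an open condition, we
can use bump functions to find smooth sections $e_1,\dots,e_k$ of $E$ which
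span the cokernel of the derivative of $S_t$ at every point of $Z$. By the
implicit function theorem, the solutions $(t,x,v)\in[0,1)\times B\times\R^k$
of
$$S_t(x)=v_1e_1(x)+\dots+v_ke_k(x)$$
near $Z\times\{0\}$ form a finite-dimensional manifold, with boundary at
$t=0$. Let $N$ be its component through $p=(0,x_0,0)$. Then $v:N\to\R^k$ has
compact zero set. The hypothesis on $S_0$ shows that $\dim N=k+1$, that
$v|_{\partial N}$ vanishes only at $p$, and that $v|_{\partial N}$ is a local
diffeomorphism at $p$.

Choose a compact neighborhood $K$ of $v^{-1}(0)$ in $N$. If $c\in\R^k$ is
small enough, then $v$ omits the value $c$ on the frontier of $K$ in $N$, and
takes it exactly once on $K\cap\partial N$, at a point near $p$. By Sard's
theorem we may choose $c$ to be a regular value. Then $K\cap v^{-1}(c)$ is a
compact 1-manifold with exactly one boundary point, a contradiction.
\end{proof}

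\begin{thm}\label{ex}
Let $(M,g_0)$ be a compact K\"ahler-Einstein surface with $s_0<0$. Then $S_g$
has a zero in $X$ for every Riemannian metric $g$ on $M$.
\end{thm}

\begin{proof}
Let $X^*\subset X$ be the open set where $\Phi\not\equiv0$; it contains all
solutions. The group $G$ acts freely and properly on $X^*$, since its
non-constant elements translate $a$ by non-zero lattice vectors and its
constant elements rotate $\Phi$. The quotient $B=X^*/G$ is a metrizable
Hilbert manifold. A chart at the class of $(a,\Phi)$ is given by a small
neighborhood of $(a,\Phi)$ in the real hyperplane $L^2$-orthogonal to
$(0,i\Phi)$.

Identify the self-dual forms of $g_t$ with those of $g_0$ by the isometries
used above. The maps $S_{g_t}$ then define a smooth family of sections of
$$E=\big(X^*\times L^2(V_-\oplus\Lambda^+)\big)/G\longrightarrow B,$$
with Fredholm derivatives at their zeros. The zero set is compact by
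Lemma~\ref{cpt}. By the Example, the section for $t=0$ has a single zero, at
which its derivative is invertible. Now apply Lemma~\ref{par}.
\end{proof}

\section{The Miyaoka-Yau Equality}

For an Einstein metric on a compact oriented 4-manifold, the Chern-Weil
formula for the bundle $\Lambda^-$ takes the form \cite{bes}
$$\int_M\Big(\frac{s^2}{8}+6|W_-|^2\Big)d\mu=12\pi^2(2\chi-3\tau)(M),$$
where $W_-$ is the anti-self-dual Weyl curvature. All we need from this is
that the integral is the same for any two Einstein metrics on $M$.

Let $(M,g_0)$ now be a compact quotient of $\CH$ by holomorphic isometries,
so that $g_0$ is K\"ahler-Einstein with $s_0<0$ and $W_-=0$. Let $g$ be any
Einstein metric on $M$, and let $(a,\Phi)$ be a solution for $g$, as provided
by Theorem~\ref{ex}. Then (\ref{top}) becomes
$$\|F_a^+\|^2=\|F_a^-\|^2+\int_M\Big(\frac{s^2}{8}+6|W_-|^2\Big)d\mu ,$$
and substituting this into the energy identity (\ref{en}) gives
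\begin{equation}\label{fin}
\int_M\Big(|\nabla_a\Phi|^2+\frac{(|\Phi|^2+s)^2}{8}+|F_a^-|^2
+6|W_-|^2\Big)d\mu=0 .
\end{equation}
(For a solution on a general almost-complex Einstein 4-manifold, where
$\int F_a\wedge F_a=4\pi^2(2\chi+3\tau)$, the same substitution puts
$16\pi^2(\chi-3\tau)$ on the right. This is the Riemannian Miyaoka-Yau
inequality of \cite{leb}.)

All four terms in (\ref{fin}) must vanish. Since $\Phi\not\equiv0$, the
constant $s=-|\Phi|^2$ is negative. The non-zero form $F_a=\sigma(\Phi)$ is
closed and self-dual, hence harmonic and smooth. It is also parallel, because
the Leibniz rule expresses $\nabla\sigma(\Phi)$ bilinearly in $\Phi$ and
$\nabla_a\Phi$, and this rule extends by continuity to $L^2_1$ in the sense of
distributions. A constant multiple $\omega$ of $F_a$ is therefore a K\"ahler
form for $g$.

As $g$ is K\"ahler-Einstein, its curvature operator multiplies $\omega$ by
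$s/4$ and kills the orthogonal complement of $\omega$ in $\Lambda^+$. As
$W_-=0$, it acts on $\Lambda^-$ by $s/12$. This is the curvature operator of a
K\"ahler metric of constant negative holomorphic sectional curvature, and a
complete simply connected K\"ahler surface with such a metric is homothetic to
$\CH$ \cite[Chapter IX, \S 7]{KN}. We have thus shown:

\begin{thm}\label{loc}
If $M$ is a smooth compact quotient of $\CH$ by holomorphic isometries, then
every Einstein metric on $M$ is, after a constant rescaling, locally isometric
to $\CH$.
\end{thm}

Finally, let $(M,g_0)$ and $g$ be as in Theorem~\ref{main}. Every isometry of
$\CH$ is holomorphic or anti-holomorphic, so Theorem~\ref{loc} applies either
to $M$ or to a double cover of $M$. In both cases, there is a $\lambda>0$ for
which $\lambda^{-1}g$ is locally isometric to $\CH$. Mostow's theorem
\cite{mos} states that two compact manifolds which are locally isometric to
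$\CH$ and have isomorphic fundamental groups are isometric. An isometry
$\varphi:(M,\lambda^{-1}g)\to(M,g_0)$ then satisfies
$g=\lambda\varphi^*g_0$, and Theorem~\ref{main} is proved.

\end{document}
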